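\documentclass[aps,pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Pfa}{P_{\mathrm{fa}}}
\newcommand{\Pmd}{P_{\mathrm{md}}}
\newcommand{\n}{\hat{n}}

\begin{document}
\title{Optimal classical benchmark and maximum quantum advantage\\ for microwave quantum illumination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Microwave quantum illumination (QI) should be judged against a benchmark which no classical transmitter can beat, and which includes the noise added at the source. Existing benchmarks with source noise describe particular transmitters. This work proves lower bounds on the error probabilities of arbitrary transmitters. They apply to all non-adaptive protocols of given mean energy and to all adaptive protocols with a hard energy budget. For classical transmitters, the bounds determine the optimal error exponent, and the optimal trade-off between the false-alarm and missed-detection exponents, for any source noise. For quantum transmitters, they show that neither multimode entanglement nor adaptivity improves the exponents of the two-mode squeezed vacuum by more than an explicit term of second order in the ratio of reflectivity to background. This proves, to leading order and at every signal brightness, a conjecture of De Palma and Borregaard. The maximum quantum advantage follows in closed form. It is 5.2 dB at $10^{-2}$ photons per mode and 3.7 dB at $10^{-1}$, where the previous general limit allowed 6 dB.
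\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In quantum illumination (QI)~\cite{lloyd,tan}, a signal entangled with a stored idler is used to look for a target of reflectivity $\eta$ in a background of $N_B$ photons per mode. A two-mode squeezed vacuum (TMSV) source of brightness $N_S$ has an error exponent up to 6 dB larger than that of a coherent state of equal energy. The full advantage needs $N_S\ll1\ll N_B$, which has directed both theory~\cite{barzanjeh} and experiment~\cite{assouly} towards the microwave domain.

Karsa and Pirandola~\cite{KP} pointed out that a weak microwave coherent state reaches a room temperature target only through an amplifier or an attenuator, and that both add noise. They computed error bounds and receiver operating characteristics (ROCs) for these noisy sources and made a comparison with the TMSV. Their formulae say what the chosen sources achieve. To know how large the quantum advantage can be, one must also know what other classical and quantum transmitters cannot achieve. Three kinds of result address this question:
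\begin{enumerate}
\item Bounds for arbitrary non-adaptive probes. Without source noise, coherent states are the best classical probes~\cite{tan}. Nair and Gu~\cite{NG} proved that no entangled probe has an exponent above $-N_S\ln[1-\eta/(N_B+1)]$. In a bright background the TMSV approaches this value only as $N_S\to0$. De Palma and Borregaard~\cite{DPB} proved that the TMSV maximises the false-alarm exponent at fixed probability of missed detection. They conjectured that it is also optimal for the average error probability.
\item Bounds for independent copies of one probe. Bradshaw \emph{et al.}~\cite{bradshaw} showed that the TMSV is the best two-mode probe as $\eta\to0$, and Di Candia \emph{et al.}~\cite{dicandia} obtained related limits. Neither analysis includes entanglement between different uses.
\item Bounds for adaptive protocols. Adaptivity can increase the symmetric exponent of a pair of quantum channels, although it does not for classical-quantum channels without an energy constraint~\cite{SHW}. General converses~\cite{PLLP,HW} come with no matching achievability, and the exact results for replacer channels~\cite{CMW} concern the Stein and strong converse exponents. Huang \emph{et al.}~\cite{HLSW} recently bounded the Stein exponent of energy-constrained adaptive protocols, and listed the symmetric setting as open.
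\end{enumerate}
At nonzero brightness, therefore, the best exponent of QI has been known only up to a constant factor, even for a noiseless source and a weak target.

This paper removes that factor, and does so with source noise and adaptivity included. Sec.~\ref{sec:protocol} defines the protocols. Secs.~\ref{sec:sym} and~\ref{sec:asym} give the optimal classical benchmark for symmetric and asymmetric quantum hypothesis testing (QHT). Sec.~\ref{sec:using} states the main result, Theorem~\ref{thm:Q}, which limits every quantum transmitter, and combines it with the benchmark to find the maximum advantage. Both converses come from one contour-integral argument, given in the appendices.

\section{Classical benchmark for microwave QI}

\subsection{Protocols for microwave QI with a noisy source}\label{sec:protocol}

\subsubsection{Source and target}

We use the model of Ref.~\cite{KP}. The source adds $N_A\geq0$ noise photons to each signal mode. For the amplified source $N_A$ is the amplifier noise. For the attenuated maser it is the occupation $\bar n_T$ of the cold attenuator, and $N_S$ is the brightness after attenuation. Take $0<\eta<1$ and $N_S,N_B>0$, and set
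\begin{equation}
N_0=N_B,\quad N_1=N_B+\eta N_A,\quad y_h=\frac{N_h}{N_h+1},\quad z=\frac{N_S}{N_S+1},\quad \epsilon=\frac{\eta}{N_1+1}.
\end{equation}
Write $\theta_u=(1-u)u^{\n}$, which is a thermal state when $0<u<1$. Each of the $M$ signal modes passes through the same channel, which is one of the following.
\begin{itemize}
\item $H_0$, target absent. The signal is lost and $\theta_{y_0}$ is returned.
\item $H_1$, target present. A coherent state $|\alpha\rangle$ is returned as $\theta_{y_1}$ displaced by $\sqrt\eta\,\alpha$.
\end{itemize}
All parameters, including the phase of the return, are known. The probabilities of false alarm and missed detection are $\Pfa$ and $\Pmd$.

\subsubsection{Transmitters and energy constraints}

A \emph{non-adaptive} protocol prepares any state of the $M$ signals and an idler, and measures the returns and the idler jointly. An \emph{adaptive} protocol has a quantum memory and may apply any operation between uses. A protocol is \emph{classical} if every signal is a coherent state $|\alpha_m\rangle$ whose amplitude is a classical variable. The amplitude may be drawn at random in advance or, in the adaptive case, obtained by measuring the memory. The receiver is always fully quantum.

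The energy is $\sum_m|\alpha_m|^2$ for a classical protocol and the total number of signal photons for a quantum one. It is counted before the source noise is added. A protocol is \emph{admissible} if either
\begin{itemize}
\item it is non-adaptive and its mean energy is at most $MN_S$, or
\item it is adaptive and \emph{capped} at $MN_S$, meaning that the energies counted in the $M$ signals never sum to more than $MN_S$, whatever states are returned.
\end{itemize}
The first is the constraint of Refs.~\cite{NG,DPB}. The cap in the second prevents a protocol from sending exponentially bright pulses after exponentially unlikely outcomes. We define $\xi_{\mathrm C}$ and $\xi_{\mathrm Q}$ as $\limsup_{M}[-M^{-1}\ln\inf(\Pfa+\Pmd)]$, with the infimum taken over admissible classical and quantum protocols, respectively.

To treat both constraints at once, let $\varpi$ be the probability that the energy is at most $MN_S$. For a capped protocol $\varpi=1$.

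\subsection{Classical benchmark for symmetric QHT}\label{sec:sym}

Suppose that one use of a source produces the states $\rho_0$ and $\rho_1$, and write
\begin{equation}
Q_s=\Tr[\rho_1^s\rho_0^{1-s}],\qquad \psi(s)=\ln Q_s .
\end{equation}
The quantum Chernoff bound (QCB)~\cite{QCB} states that, for every $\lambda>0$ and $0\le s\le1$, some measurement on $M$ copies achieves
\begin{equation}\label{eq:QCB}
\Pfa+\lambda\Pmd\le\lambda^sQ_s^M .
\end{equation}
Our lower bounds contain the same expression, multiplied by
\begin{equation}\label{eq:L}
L=\tfrac14\sin^2(\pi s)\exp\left[-\sqrt{M\psi''(s)}-2\left|\ln\lambda+M\psi'(s)\right|\right].
\end{equation}
For the coherent state $|\sqrt{N_S}\rangle$, the Gaussian overlap formula~\cite{PL} gives
\begin{equation}\label{eq:QCS}
Q_s^{\mathrm{CS}}=t_s(y_1,y_0)\,e^{-\eta N_Sc_s},\qquad
t_s(u,v)=\frac{(1-u)^s(1-v)^{1-s}}{1-u^sv^{1-s}},\qquad
c_s=\frac{(1-y_1^s)(1-y_0^{1-s})}{1-y_1^sy_0^{1-s}}.
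\end{equation}

\begin{theorem}\label{thm:C}
Let $Q_s=Q_s^{\mathrm{CS}}$. Every classical protocol which is non-adaptive, or adaptive and capped at $MN_S$, satisfies
\begin{equation}
\Pfa+\lambda\Pmd\ge\varpi^2L\,\lambda^sQ_s^M
\end{equation}
for all $M\geq1$, $\lambda>0$ and $0<s<1$.
\end{theorem}

The proof is in App.~\ref{app:C}. For a protocol of mean energy at most $MN_S$, apply the theorem with $N_S+1/M$ in place of $N_S$. Markov's inequality then gives $\varpi\ge1/(MN_S+1)$, while $M\psi$ and its derivatives change by $O(1)$.

The function $\psi$ is strictly convex and vanishes at $s=0$ and $s=1$. At its minimiser, and with $\lambda=1$, we have $L=e^{-O(\sqrt M)}$. The lower bound thus has the same exponent as Eq.~(\ref{eq:QCB}), and
\begin{equation}\label{eq:xiC}
\xi_{\mathrm C}=\max_{0\le s\le1}\left[-\ln t_s(y_1,y_0)+\eta N_Sc_s\right].
\end{equation}
This is the optimal classical benchmark for any source noise. It is an energy-constrained bosonic counterpart of the classical-quantum theorem of Ref.~\cite{SHW}. For $N_A=0$ it reduces to the familiar $\eta N_S(\sqrt{N_B+1}-\sqrt{N_B})^2$~\cite{tan}.

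In the present notation, the error bound printed in Ref.~\cite{KP} reads $\frac12t_{1/2}\,e^{-M\eta N_Sc_{1/2}}$. It contains the factor $t_{1/2}$ once, whereas Eq.~(\ref{eq:QCB}) contains it $M$ times. This factor describes source noise reflected by the target, which itself reveals the target, and it can dominate. For the values $N_A=N_B=6250$ and $\eta=N_S=10^{-2}$ of Ref.~\cite{KP}, the printed exponent is $4.0\times10^{-9}$, while $\xi_{\mathrm C}\simeq1.24\times10^{-5}$.

\subsection{Classical benchmark for asymmetric QHT}\label{sec:asym}

For $0<s<1$ define
\begin{equation}\label{eq:curve}
r_{\mathrm{fa}}(s)=s\psi'(s)-\psi(s),\qquad r_{\mathrm{md}}(s)=-(1-s)\psi'(s)-\psi(s).
\end{equation}
This is the quantum Hoeffding curve~\cite{hoeffding} of the source. Choose $\ln\lambda=-M\psi'(s)$. Eq.~(\ref{eq:QCB}) shows that the coherent state achieves $\Pfa\le e^{-Mr_{\mathrm{fa}}}$ and $\Pmd\le e^{-Mr_{\mathrm{md}}}$ together. Theorem~\ref{thm:C} shows that every admissible classical protocol obeys
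\begin{equation}\label{eq:ROC}
\Pfa\,e^{Mr_{\mathrm{fa}}(s)}+\Pmd\,e^{Mr_{\mathrm{md}}(s)}\ge e^{-O(\sqrt M)}.
\end{equation}
No such protocol improves on both exponents, so Eq.~(\ref{eq:curve}) is the optimal classical ROC on the exponential scale. As $s\to0$, $r_{\mathrm{fa}}$ vanishes and $r_{\mathrm{md}}$ tends to the relative entropy $D(\rho_0\|\rho_1)$ computed in Ref.~\cite{KP}.

\section{Using the optimal classical benchmark}\label{sec:using}

\subsection{Ultimate limit for quantum transmitters}

A TMSV of brightness $N_S$ produces the idler-return states
\begin{equation}\label{eq:states}
\rho_0=\theta_z\otimes\theta_{y_0},\qquad \rho_1=S(\theta_p\otimes\theta_q)S^\dagger,\qquad S=e^{r(K^\dagger-K)},\quad K=\hat a_I\hat a_R .
\end{equation}
Under $H_1$ the idler has $N_S$ photons, the return has $N_1+\eta N_S$, and $\langle K\rangle^2=\eta N_S(N_S+1)$. Matching these moments, let $\Delta$ be the smaller root of
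\begin{equation}\label{eq:Delta}
\Delta\,(1+N_S+N_1+\eta N_S-\Delta)=\eta N_S(N_S+1).
\end{equation}
Then $\theta_p$ and $\theta_q$ have mean photon numbers $n_p=N_S-\Delta$ and $n_q=N_1+\eta N_S-\Delta$, and $\sinh^2r=\Delta/(1+n_p+n_q)$. The overlap is (see App.~\ref{app:G})
\begin{equation}\label{eq:QTMSV}
Q_s^{\mathrm{TMSV}}=\frac{t_s(p,z)\,t_s(q,y_0)}{1+G_s},\qquad
G_s=\sinh^2r\;\frac{[1-(pq)^s][1-(zy_0)^{1-s}]}{(1-p^sz^{1-s})(1-q^sy_0^{1-s})},
\end{equation}
and the exponent of this source is $\xi_{\mathrm{TMSV}}=-\min_s\ln Q_s^{\mathrm{TMSV}}$.

\begin{theorem}\label{thm:Q}
Assume $\epsilon(N_S+1)^3<10^{-3}$. Let $Q_s=Q_s^{\mathrm{TMSV}}$ and
\begin{equation}
\delta=200\,N_S(N_S+1)^5\epsilon^2 .
\end{equation}
Every quantum protocol which is non-adaptive, or adaptive and capped at $MN_S$, satisfies
\begin{equation}
\Pfa+\lambda\Pmd\ge\varpi^2L\,\lambda^sQ_s^M e^{-M\delta}
\end{equation}
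for all $M\geq1$, $\lambda>0$ and $0<s<1$.
\end{theorem}

The proof is in App.~\ref{app:Q}. The argument of Sec.~\ref{sec:sym} now gives
\begin{equation}\label{eq:main}
\xi_{\mathrm{TMSV}}\le\xi_{\mathrm Q}\le\xi_{\mathrm{TMSV}}+200\,N_S(N_S+1)^5\epsilon^2 .
\end{equation}
The argument of Sec.~\ref{sec:asym} shows that no admissible protocol exceeds both $r_{\mathrm{fa}}(s)+\delta$ and $r_{\mathrm{md}}(s)+\delta$, where Eq.~(\ref{eq:curve}) is now evaluated for the TMSV.

As $\eta\to0$, $\xi_{\mathrm{TMSV}}$ is of first order in $\epsilon$ (see Eq.~(\ref{eq:first}) below). Hence Eq.~(\ref{eq:main}) proves the conjecture of Ref.~\cite{DPB} to leading order and extends it to adaptive protocols. The limit $M\to\infty$ is taken at fixed $\eta$, and the protocol may depend on both. In the microwave domain $\epsilon$ is very small: $\eta=10^{-2}$ and $N_B=6250$ give $\epsilon\le1.6\times10^{-6}$.

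The remainder cannot be dropped. Ref.~\cite{bradshaw} found numerically that the TMSV is not exactly optimal, and the number-state probes of Ref.~\cite{nair} give an analytic example. Take $N_A=0$, $N_S=1$ and $N_B\to0$. For $0<s<1$, Eq.~(\ref{eq:QTMSV}) gives
\begin{equation}
1/Q_s^{\mathrm{TMSV}}\to2(1-\eta/2)^{s-1}-(1-\eta)^s=1+\eta+\tfrac14(1-s)(2+s)\eta^2+O(\eta^3).
\end{equation}
By convexity of $\psi$ the limit commutes with the optimisation over $s$, so $\xi_{\mathrm{TMSV}}\to\eta+O(\eta^3)$. A one-photon probe has overlap at most $(1-\epsilon)^s+y_0^{1-s}$, as seen by separating the vacuum term and applying H\"older's inequality to the rest. Its limiting exponent is therefore at least $-\ln(1-\eta)>\eta+\eta^2/2$. Thus the order $\epsilon^2$ in Eq.~(\ref{eq:main}) is the best possible for a bound valid at all $N_B$.

\subsection{Maximum quantum advantage}

\subsubsection{Source with little added noise}

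Let $\eta\to0$ at fixed $N_S$, $N_B$ and $N_A$. Each factor $t_s$ is $1+O(\eta^2)$, and $\sinh^2r=\eta N_S(N_S+1)/(1+N_S+N_B)^2+O(\eta^2)$. Eqs.~(\ref{eq:QCS}) and~(\ref{eq:QTMSV}) then take the common form
\begin{equation}\label{eq:first}
-\psi(s)=\frac{\eta N_S}{N_B+1}\,\frac{(1-\zeta^s)(1-\zeta^{1-s})}{(1-\zeta)^2}+O(\eta^2),
\end{equation}
with $\zeta=y_0$ for the coherent state and $\zeta=zy_0$ for the TMSV. The leading term is largest at $s=1/2$. By Eqs.~(\ref{eq:xiC}) and~(\ref{eq:main}),
\begin{equation}\label{eq:adv}
\lim_{\eta\to0}\frac{\xi_{\mathrm Q}}{\xi_{\mathrm C}}
=\left(\frac{\sqrt{N_B+1}+\sqrt{N_B}}{\sqrt{N_B+1}+\sqrt{N_BN_S/(N_S+1)}}\right)^2 .
\end{equation}
The right-hand side is the known ratio between the TMSV and the coherent state~\cite{bradshaw,dicandia}. What is new is that it is the ratio between the best quantum protocol and the best classical one.

The same limit is reached within the capped class. For TMSV signals of any brightness $N_S'<N_S$, the probability of exceeding the cap decays exponentially in $M$, at a rate independent of $\eta$. For small $\eta$, projecting out this tail leaves the exponent unchanged, and one may then let $N_S'\to N_S$.

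Table~\ref{tab} compares Eq.~(\ref{eq:main}) with the limit of Ref.~\cite{NG}. At the brightness $N_S=10^{-2}$ used in Ref.~\cite{KP}, the gap between the achievable exponent and its upper bound falls from $21\%$ to $0.04\%$.

\begin{table}[h]
\caption{Error exponents in units of $\epsilon N_S$, evaluated from the closed formulae for $\eta=10^{-2}$, $N_B=6250$ and $N_A=0$.}\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccccc}
$N_S$ & $\xi_{\mathrm C}$ & $\xi_{\mathrm{TMSV}}$ & Upper bound, Eq.~(\ref{eq:main}) & Upper bound, Ref.~\cite{NG} & $\xi_{\mathrm Q}/\xi_{\mathrm C}$\\
\hline
0.01 & 0.250 & 0.827 & 0.828 & 1.000 & 5.2 dB\\
0.1 & 0.250 & 0.590 & 0.591 & 1.000 & 3.7 dB\\
1 & 0.250 & 0.343 & 0.354 & 1.000 & 1.4--1.5 dB
\end{tabular}
\end{ruledtabular}
\end{table}

\subsubsection{Source followed by a noisy amplifier}

When $N_A$ is large, the reflected source noise contributes to both exponents. App.~\ref{app:G} shows that
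\begin{equation}\label{eq:crude}
-\ln Q_s^{\mathrm{TMSV}}\le-\ln t_s(y_1,y_0)+3\epsilon N_S(N_S+1)^2 .
\end{equation}
Under the assumption of Theorem~\ref{thm:Q} we have $\delta\le0.2\,\epsilon N_S(N_S+1)^2$. Since $c_s\ge0$, it follows that for every $N_A$
\begin{equation}
\xi_{\mathrm Q}\le\xi_{\mathrm C}+3.2\,\epsilon N_S(N_S+1)^2 .
\end{equation}
For $N_A=N_B=6250$ and $\eta=N_S=10^{-2}$, the last term is $5.2\times10^{-8}$, against $\xi_{\mathrm C}\simeq1.24\times10^{-5}$. No admissible quantum protocol using this amplifier gains as much as $0.02$ dB over a coherent state using the same amplifier. Loss of the advantage under amplification was previously shown for independent copies of a probe~\cite{dicandia,jonsson}.

\section{Concluding remarks}

The classical benchmark for microwave QI with a noisy source is given exactly by Eqs.~(\ref{eq:xiC}) and~(\ref{eq:curve}). The best quantum exponents lie within $\delta$ of those of the TMSV. For a weak target in a bright background, non-Gaussian probes, entanglement between pulses and coherent feedback can therefore add very little to the exponents, and the largest possible advantage is Eq.~(\ref{eq:adv}).

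These results have limits. Theorem~\ref{thm:Q} is sharp only when $\delta\ll\xi_{\mathrm{TMSV}}$, which at fixed $\epsilon$ excludes very bright signals. Its prefactor has not been optimised, so the bound of Ref.~\cite{NG} can be stronger when $M\epsilon N_S$ is moderate. The ROC bounds concern exponentially small errors, and do not settle the case of fixed $\Pfa$. Adaptive protocols constrained only in mean energy, and targets of unknown phase, are not covered. The exact second-order term of $\xi_{\mathrm Q}$ remains open.

\appendix

\section{A contour bound for hypothesis testing}\label{app:A}

The usual converse to the QCB~\cite{NS} requires the eigenvectors of the two final states, which are not available for a general protocol. We instead run the protocol on a family of trace-preserving maps, not necessarily positive, built from $\rho_1^\sigma\rho_0^{1-\sigma}$ with $\sigma$ complex. The two decision ``probabilities'' are then holomorphic in $\sigma$ and have a known sum. The next lemma turns this into an error bound. The random variable in its proof is the tilted log-likelihood ratio of Nussbaum and Szko{\l}a~\cite{NS}.

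Throughout, the \emph{strip} is $0<\re\sigma<1$. There $\rho_1^\sigma\rho_0^{1-\sigma}$ is holomorphic and, by H\"older's inequality, has trace norm at most one. Fix $0<s<1$. The \emph{left line} is $\re\sigma=s/2$ and the \emph{right line} is $\re\sigma=(1+s)/2$.

\begin{lemma}\label{lem:strip}
Let $\rho_0,\rho_1$ be states with no zero eigenvalue. Let $f_0,f_1$ be bounded and holomorphic on the strip, with $f_0+f_1=\varpi Q_\sigma^M$. Suppose that
\begin{equation}\label{eq:edges}
|f_1|^2\le\Pfa\,Q_s^Me^{M\delta}\ \text{ on the left line},\qquad
|f_0|^2\le\Pmd\,Q_s^Me^{M\delta}\ \text{ on the right line}.
\end{equation}
Then $\Pfa+\lambda\Pmd\ge\varpi^2L\,\lambda^sQ_s^Me^{-M\delta}$ for every $\lambda>0$.
\end{lemma}

\emph{Proof.} Let $\rho_1^{\otimes M}$ and $\rho_0^{\otimes M}$ have eigenvalues $\mu_j$ and $\nu_k$, with eigenvectors $e_j$ and $e_k'$. Give the pair $(j,k)$ probability $\mu_j^s\nu_k^{1-s}|\langle e_j|e_k'\rangle|^2/Q_s^M$, and let $Z=\ln(\lambda\mu_j/\nu_k)$. Then
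\begin{equation}
\lambda^\sigma Q_\sigma^M=\lambda^sQ_s^M\,\mathbb E\,e^{(\sigma-s)Z},
\end{equation}
so $Z$ has mean $m=\ln\lambda+M\psi'(s)$ and variance $M\psi''(s)$. For $u>0$ and $\sigma=x+it$ with $0<x<1$, Mellin inversion gives $\frac12\int_{\mathbb R}u^\sigma\,dt/\sin\pi\sigma=u/(1+u)$. Hence
\begin{equation}\label{eq:Hlow}
H:=\frac12\int_{\mathbb R}\frac{\lambda^\sigma Q_\sigma^M}{\sin\pi\sigma}\,dt
=\lambda^sQ_s^M\,\mathbb E\,\frac{e^{(1/2-s)Z}}{2\cosh(Z/2)}
\ge\tfrac12\lambda^sQ_s^M\,e^{-|m|-\frac12\sqrt{M\psi''(s)}} .
\end{equation}
The last step uses $\cosh(Z/2)\le e^{|Z|/2}$, Jensen's inequality and $\mathbb E|Z|\le|m|+\sqrt{M\psi''(s)}$.

Now split $\varpi H$ into the integrals containing $f_1$ and $f_0$. Move the first to the left line and the second to the right line. This is allowed because $f_h$ is bounded and $1/\sin\pi\sigma$ decays exponentially in $|t|$. Using $|\sin\pi(x+it)|\ge\sin(\pi x)\cosh\pi t$ and $\int dt/\cosh\pi t=1$, we get
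\begin{equation}
\varpi H\le\sqrt{\lambda^sQ_s^Me^{M\delta}}\left[\frac{\sqrt{\Pfa}}{2\sin(\pi s/2)}+\frac{\sqrt{\lambda\Pmd}}{2\cos(\pi s/2)}\right]
\le\frac{\sqrt{\lambda^sQ_s^Me^{M\delta}\,(\Pfa+\lambda\Pmd)}}{\sin\pi s}.
\end{equation}
Squaring and inserting Eq.~(\ref{eq:Hlow}) proves the lemma. \hfill$\square$

\medskip
To verify Eq.~(\ref{eq:edges}) we factorise
\begin{equation}\label{eq:AB}
\rho_1^\sigma\rho_0^{1-\sigma}=
\begin{cases}
A\rho_0^{1/2},\quad A=\rho_1^\sigma\rho_0^{1/2-\sigma}, & \text{on the left line},\\[2pt]
\rho_1^{1/2}B,\quad B=\rho_1^{\sigma-1/2}\rho_0^{1-\sigma}, & \text{on the right line}.
\end{cases}
\end{equation}
Both $A^\dagger A$ and $B^\dagger B$ have the form $\rho_0^{\bar\nu}\rho_1^s\rho_0^{\nu}$ with $2\re\nu=1-s$, so both have trace $Q_s$. We then use the Cauchy--Schwarz inequality
\begin{equation}\label{eq:CS}
|\Tr[EXY]|^2\le\Tr[EXX^\dagger]\,\Tr[EY^\dagger Y],\qquad E\ge0 .
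\end{equation}
The quadratic quantities which result are of the kind that appear in right logarithmic derivative bounds for adaptive protocols~\cite{KW}.

\section{Converse for classical transmitters}\label{app:C}

This appendix proves Theorem~\ref{thm:C}. Write $N=MN_S$. A classical protocol is described by positive operator-valued measures $T_0,T_1$ on the $M$ returns. If the amplitude $\alpha$ is answered by the state $\omega(\alpha)$, the probability of sending amplitudes in $d\boldsymbol\alpha$ and deciding $H_h$ is $\Tr[T_h(d\boldsymbol\alpha)\bigotimes_m\omega(\alpha_m)]$. Define
\begin{equation}
F_h[\omega]=\int_{\|\boldsymbol\alpha\|^2\le N}\Tr\Big[T_h(d\boldsymbol\alpha)\bigotimes_{m=1}^M\omega(\alpha_m)\Big].
\end{equation}
By linearity in each factor, $F_h$ extends to families of operators which are bounded in trace norm for $|\alpha|^2\le N$.

If every $\omega(\alpha)$ has unit trace, then $F_0[\omega]+F_1[\omega]=\varpi$. For a non-adaptive protocol this holds because $T_0+T_1$ is a probability measure times the identity. For a capped protocol the restriction on $\boldsymbol\alpha$ is automatic, and every step of the protocol preserves the trace.

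Let $\rho_1(\alpha)$ be the return under $H_1$. By Eq.~(\ref{eq:QCS}) and analytic continuation,
\begin{equation}
q_\sigma(\alpha):=\Tr[\rho_1(\alpha)^\sigma\rho_0^{1-\sigma}]=t_\sigma(y_1,y_0)\,e^{-\eta|\alpha|^2c_\sigma}.
\end{equation}
This is bounded away from zero on the strip for $|\alpha|^2\le N$. Set
\begin{equation}
\omega_\sigma(\alpha)=\rho_1(\alpha)^\sigma\rho_0^{1-\sigma}/q_\sigma(\alpha),\qquad f_h(\sigma)=Q_\sigma^MF_h[\omega_\sigma].
\end{equation}
The functions $f_h$ are bounded and holomorphic, and their sum is $\varpi Q_\sigma^M$.

On either line, let $\chi(\alpha)=q_s(\alpha)/|q_\sigma(\alpha)|^2$. It has the form $CW^{|\alpha|^2}$ with $C,W>0$ independent of $\alpha$. Eqs.~(\ref{eq:AB}) and~(\ref{eq:CS}), with $E$ the identity, give $\chi(\alpha)\ge1$ for all $\alpha\in\mathbb C$. This forces $W\ge1$. Therefore, whenever $\|\boldsymbol\alpha\|^2\le N$,
\begin{equation}\label{eq:chi}
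\prod_m\chi(\alpha_m)\le C^MW^N=Q_s^M/|Q_\sigma|^{2M}.
\end{equation}
On the left line, Eq.~(\ref{eq:CS}) applied to the measure $T_1$ gives
\begin{equation}
|F_1[\omega_\sigma]|^2\le\Pfa\,F_1\big[\chi\cdot AA^\dagger/q_s\big]\le\Pfa\,Q_s^M/|Q_\sigma|^{2M}.
\end{equation}
The second step uses Eq.~(\ref{eq:chi}) and the fact that $AA^\dagger/q_s$ is a state for each $\alpha$. On the right line, the same argument with $B^\dagger B/q_s$ gives $|F_0[\omega_\sigma]|^2\le\Pmd\,Q_s^M/|Q_\sigma|^{2M}$. Thus Eq.~(\ref{eq:edges}) holds with $\delta=0$, and Lemma~\ref{lem:strip} proves the theorem. \hfill$\square$

\section{Gaussian formulae and estimates for the TMSV}\label{app:G}

From here on, $\rho_0$ and $\rho_1$ are the states of Eq.~(\ref{eq:states}), $\n$ counts idler photons, and $\Tr_R$ is the trace over the return.

\subsection{Operator identities}

Let $\Gamma(a,b,x,y)=e^{aK^\dagger}x^{\n}y^{\n_R}e^{bK}$. Between unnormalised coherent states $\langle\alpha,\beta|$ and $|\alpha',\beta'\rangle$, its kernel is $\exp(a\bar\alpha\bar\beta+x\bar\alpha\alpha'+y\bar\beta\beta'+b\alpha'\beta')$. Gaussian integration gives
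\begin{align}
\Tr_R\Gamma&=\frac1{1-y}\left(x+\frac{ab}{1-y}\right)^{\n}, &&|y|<1,\label{eq:G1}\\
\Tr_R\Gamma\Gamma^\dagger&=\frac1d\left(|a|^2+|x|^2+\frac{|a\bar y+x\bar b|^2}{d}\right)^{\n}, &&d=1-|y|^2-|b|^2>0,\label{eq:G2}
\end{align}
and, with $d'=1-ba'$ and $|ba'|<1$,
\begin{equation}\label{eq:G3}
\Gamma(a,b,x,y)\,\Gamma(a',b',x',y')=\frac1{d'}\,\Gamma\!\left(a+\frac{xya'}{d'},\,b'+\frac{x'y'b}{d'},\,\frac{xx'}{d'},\,\frac{yy'}{d'}\right).
\end{equation}
Let $\tau=\tanh r$. The normally ordered form of the squeezer is $S=\sqrt{1-\tau^2}\,\Gamma(\tau,-\tau,\sqrt{1-\tau^2},\sqrt{1-\tau^2})$. For $\sigma$ in the strip, now fix
\begin{equation}
g=\frac{1-\tau^2}{1-\tau^2(pq)^\sigma},\qquad a=\frac{\tau}{\sqrt z}\,[1-g(pq)^\sigma],\qquad x=g\,(p/z)^\sigma .
\end{equation}
Applying Eq.~(\ref{eq:G3}) to $\rho_1^\sigma=S(\theta_p\otimes\theta_q)^\sigma S^\dagger$ gives, for $\re\nu\ge0$,
\begin{equation}\label{eq:product}
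\rho_1^\sigma\rho_0^\nu=g\,[(1-p)(1-q)]^\sigma[(1-z)(1-y_0)]^\nu\;
\Gamma\!\left(\sqrt z\,a,\ \sqrt z\,a\,(zy_0)^\nu,\ xz^{\sigma+\nu},\ gq^\sigma y_0^\nu\right).
\end{equation}
Take $\nu=1-\sigma$ and use Eq.~(\ref{eq:G1}). This yields
\begin{equation}\label{eq:marginal}
\Tr_R[\rho_1^\sigma\rho_0^{1-\sigma}]=Q_\sigma\,\theta_{zw_\sigma},\qquad
w_\sigma=x+\frac{a^2(zy_0)^{1-\sigma}}{1-gq^\sigma y_0^{1-\sigma}},
\end{equation}
with $Q_\sigma\ne0$. Summing the geometric series over $\n$ gives Eq.~(\ref{eq:QTMSV}). Since $\rho_0$ is a product of diagonal operators and Eq.~(\ref{eq:marginal}) is diagonal, we also have, on the respective lines,
\begin{equation}\label{eq:AA}
\Tr_R A^\dagger A=Q_s\,\theta_{zw_s},\qquad \Tr_RB^\dagger B=Q_s\,\theta_{zw_s}.
\end{equation}

\subsection{Estimates}

Let $\gamma=\epsilon(N_S+1)^2$, so that the assumption of Theorem~\ref{thm:Q} reads $(N_S+1)\gamma<10^{-3}$. At $\Delta=\eta N_S$ the left side of Eq.~(\ref{eq:Delta}) exceeds the right side, so $0<\Delta<\eta N_S$. It follows that
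\begin{equation}
0<p<z,\qquad y_0\le y_1<q,\qquad \Delta\le\epsilon N_S(N_S+1)=z\gamma .
\end{equation}
Since $\tau^2=\Delta/(1+N_S+n_q)$, we have both $\tau^2\le z\gamma(1-q)$ and $\tau^2\le\epsilon N_S$. Also $1-p/z=\Delta/[N_S(1+n_p)]\le\epsilon(N_S+1)$ and $1-2\tau^2\le|g|\le1$. Using $3N_S+1\le\frac98(N_S+1)^2$, we obtain, throughout the strip,
\begin{equation}\label{eq:ax}
|a|^2\le4\gamma(1-q),\qquad 1-\tfrac98\gamma\le|x|\le1 .
\end{equation}
For real $\sigma$ one has $x>0$ and the stronger bound $0\le a^2\le\gamma(1-q)$.

The denominator in Eq.~(\ref{eq:marginal}) has modulus at least $1-q$. Hence $1-\frac{41}8\gamma\le|w_\sigma|\le1+4\gamma$ and $1-\frac98\gamma\le w_s\le1+\gamma$, which give
\begin{equation}\label{eq:w}
\big|\ln|w_\sigma|\big|\le5.2\gamma,\qquad|\ln w_s|\le1.2\gamma .
\end{equation}

\begin{lemma}\label{lem:kappa}
(i) On the right line, $|w_\sigma|^2\le w_s$.
(ii) For each $\sigma$ on the left line there is a $\kappa>0$ such that $\Tr_R[A\kappa^{\n}A^\dagger]$ is proportional to $\theta_z$, with $|\ln\kappa|\le16.4\gamma$ and $\kappa|w_\sigma|^2\le1$.
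\end{lemma}

\emph{Proof.} (i) Apply Eq.~(\ref{eq:CS}) with $X=\rho_1^{1/2}$, $Y=B$, and $E$ the projector on $n$ idler photons. By Eqs.~(\ref{eq:marginal}) and~(\ref{eq:AA}), $|zw_\sigma|^{2n}\le C\,z^n(zw_s)^n$ with $C$ independent of $n$. Letting $n\to\infty$ proves the claim.

(ii) Put $b=\sqrt z\,a(zy_0)^{1/2-\sigma}$ and $y=gq^\sigma y_0^{1/2-\sigma}$. By Eq.~(\ref{eq:product}), $A\kappa^{\n/2}$ is proportional to $\Gamma(\sqrt z\,a,\sqrt\kappa\,b,\sqrt{z\kappa}\,x,y)$. Eq.~(\ref{eq:G2}) then shows that $\Tr_R[A\kappa^{\n}A^\dagger]$ is proportional to $[zW(\kappa)]^{\n}$, where
\begin{equation}
W(\kappa)=|a|^2+\kappa|x|^2+\frac{|a\bar y+\kappa x\bar b|^2}{1-|y|^2-\kappa|b|^2}.
\end{equation}
On the left line $|y|^2\le q$, so $|b|^2\le|a|^2\le4\gamma(1-|y|^2)$. The denominator is thus positive for $\kappa\le2$. For $\kappa\le1$,
\begin{equation}
W(\kappa)\le\kappa+\frac{4\gamma}{1-4\gamma}\left[1-|y|^2+(1+|y|)^2\right]\le\kappa+\frac{16\gamma}{1-4\gamma}\le\kappa+16.1\gamma .
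\end{equation}
On the other hand, $W(|x|^{-2})\ge1$. By continuity, $W(\kappa)=1$ for some $\kappa$ between $1-16.1\gamma$ and $|x|^{-2}$. By Eq.~(\ref{eq:ax}), this $\kappa$ obeys $|\ln\kappa|\le16.4\gamma$.

Finally, repeat the argument of (i) with $X=A\kappa^{\n/2}$ and $Y=\rho_0^{1/2}$. It gives $\kappa^n|zw_\sigma|^{2n}\le Cz^{2n}$ for all $n$, so $\kappa|w_\sigma|^2\le1$. \hfill$\square$

\medskip
The same estimates prove Eq.~(\ref{eq:crude}). The three factors in Eq.~(\ref{eq:QTMSV}) satisfy
\begin{equation}
G_s\le\frac{\sinh^2r}{(1-z)(1-q)}\le\Delta(N_S+1),\qquad
\frac1{t_s(p,z)}\le N_S+1-n_p=1+\Delta,\qquad
\frac{t_s(y_1,y_0)}{t_s(q,y_0)}\le\frac{n_q+1}{N_1+1}\le1+\epsilon N_S ,
\end{equation}
and each of $\Delta(N_S+1)$, $\Delta$ and $\epsilon N_S$ is at most $\gamma N_S$.

\section{Converse for quantum transmitters}\label{app:Q}

This appendix proves Theorem~\ref{thm:Q}. Write $N=MN_S$. On $M$ copies, $\n$ is the total idler photon number and $\Pi$ is the projector on $\n\le N$.

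\subsection{Representation of a protocol}

The signals of a capped protocol lie in a finite-dimensional space. We may assume the same of a non-adaptive protocol. Indeed, if its probe is projected on at most $N'$ signal photons and renormalised, then $\Pfa$, $\Pmd$ and $\varpi$ converge to their original values as $N'\to\infty$.

We use the tester representation~\cite{combs}. There are operators $T_0,T_1\ge0$ such that a channel with Choi operator $J$ leads to the decision $H_h$ with probability $\Tr[T_hJ^{\otimes M}]$. Their sum is $T=T^{(M)}\otimes\openone_{R_M}$, where
\begin{equation}\label{eq:comb}
\Tr_{I_m}T^{(m)}=T^{(m-1)}\otimes\openone_{R_{m-1}},\qquad\Tr T^{(1)}=1 .
\end{equation}
Here $I_m$ and $R_m$ are the reference and output systems of the $m$th Choi operator. The $T_h$ are bounded because the signals are finite-dimensional.

For a non-adaptive protocol, $T=\varrho\otimes\openone$, where $\varrho$ is the transposed signal state and $\Tr\varrho\Pi=\varpi$. For a capped protocol, $T=\Pi T\Pi$. This holds because $T\geq0$, and its diagonal element $\langle\mathbf n,\mathbf k|T|\mathbf n,\mathbf k\rangle$ is the probability of counting $\mathbf n$ photons in the signals when the number states $\mathbf k$ are returned.

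The TMSV output of a channel is $\theta_z^{1/2}J\theta_z^{1/2}$. We therefore define the bounded operators
\begin{equation}
E_h=(\theta_z^{-1/2})^{\otimes M}\,T_h\,(\theta_z^{-1/2})^{\otimes M},\qquad E=E_0+E_1,
\end{equation}
for which $\Pfa=\Tr[E_1\rho_0^{\otimes M}]$ and $\Pmd=\Tr[E_0\rho_1^{\otimes M}]$. They are supported on finitely many values of $\n$, so factors such as $v^{\n}$ cause no convergence problems below.

\begin{lemma}\label{lem:norm}
Let $\omega$ be an idler-return operator, of trace class after any truncation of the idler, with $\Tr_R\omega=\theta_z$.
(i) $\Tr[E\omega^{\otimes M}]=1$ and $\Tr[E\omega^{\otimes M}\Pi]=\Tr[E\,\Pi\omega^{\otimes M}\Pi]=\varpi$.
(ii) If $\omega\ge0$ and $|v|\ge1$, then $\Tr[E\,\Pi\bar v^{\n}\omega^{\otimes M}v^{\n}\Pi]\le|v|^{2N}$.
\end{lemma}

\emph{Proof.} (i) The operator $\theta_z^{-1/2}\omega\theta_z^{-1/2}$ has the identity as its idler marginal. Tracing out $R_M,I_M,R_{M-1},\dots$ in turn and using Eq.~(\ref{eq:comb}) gives the first identity. The other two follow from $T=\Pi T\Pi$ or from $T=\varrho\otimes\openone$.

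(ii) The left side is the squared Hilbert--Schmidt norm of $\phi(v)=(\Pi\omega^{\otimes M}\Pi)^{1/2}v^{\n}E^{1/2}$. This is a polynomial in $v$ of degree at most $\lfloor N\rfloor$. For $|v|=1$ the operator $\bar v^{\n}\omega v^{\n}$ has marginal $\theta_z$, so (i) gives $\|\phi(v)\|_2\le1$. The claim follows from the maximum principle, applied to $v^{-\lfloor N\rfloor}\phi(v)$ outside the unit disc. \hfill$\square$

\subsection{Bounds on the two lines}

Let $k_\sigma=(1-z)/(1-zw_\sigma)$ and define
\begin{equation}
f_h(\sigma)=k_\sigma^M\,\Tr\!\left[E_h\,(\rho_1^\sigma\rho_0^{1-\sigma})^{\otimes M}\,w_\sigma^{-\n}\,\Pi\right].
\end{equation}
By Eq.~(\ref{eq:w}), $|w_\sigma|$ stays away from $0$ and from $1/z$, so these functions are bounded and holomorphic on the strip. By Eq.~(\ref{eq:marginal}), the operator $k_\sigma Q_\sigma^{-1}\rho_1^\sigma\rho_0^{1-\sigma}w_\sigma^{-\n}$ has marginal $\theta_z$. Lemma~\ref{lem:norm}(i) then gives $f_0+f_1=\varpi Q_\sigma^M$. It remains to prove Eq.~(\ref{eq:edges}).

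Introduce the centred cumulant generating function of the thermal photon number,
\begin{equation}
\Lambda(u)=\ln\frac{1-z}{1-ze^u}-N_Su,\qquad \Lambda(0)=\Lambda'(0)=0,\qquad\Lambda''(u)=\frac{N_S(N_S+1)e^u}{[1-N_S(e^u-1)]^2}.
\end{equation}
For $|u|\le18\gamma$ we have $e^u\le1.0182$ and $N_S(e^u-1)\le0.0182$. In this range, therefore,
\begin{equation}\label{eq:Lambda}
0\le\Lambda(u)\le0.53\,N_S(N_S+1)\,u^2 .
\end{equation}
Put $\ell=\ln|w_\sigma|$. Since $|1-zw_\sigma|\ge1-z|w_\sigma|$ and $\Lambda\ge0$,
\begin{equation}\label{eq:k}
|k_\sigma|^{2M}\le|w_\sigma|^{2N}e^{2M\Lambda(\ell)},\qquad k_s^{-M}\le w_s^{-N}.
\end{equation}

\emph{Right line.} Eqs.~(\ref{eq:AB}) and~(\ref{eq:CS}), together with $E_0\le E$, give
\begin{equation}
|f_0|^2\le\Pmd\,|k_\sigma|^{2M}\Tr\!\left[E\,\Pi\,\bar w_\sigma^{-\n}(B^\dagger B)^{\otimes M}w_\sigma^{-\n}\,\Pi\right].
\end{equation}
By Eq.~(\ref{eq:AA}), the positive operator $\omega=(k_s/Q_s)\,w_s^{-\n/2}B^\dagger B\,w_s^{-\n/2}$ has marginal $\theta_z$. Apply Lemma~\ref{lem:norm}(ii) with $v=\sqrt{w_s}/w_\sigma$, which has $|v|\ge1$ by Lemma~\ref{lem:kappa}(i). With Eq.~(\ref{eq:k}), this gives
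\begin{equation}\label{eq:right}
|f_0|^2\le\Pmd\,|k_\sigma|^{2M}\left(\frac{Q_s}{k_s}\right)^M\left(\frac{w_s}{|w_\sigma|^2}\right)^N\le\Pmd\,Q_s^M\,e^{2M\Lambda(\ell)} .
\end{equation}

\emph{Left line.} The operator $w_\sigma^{-\n}\Pi$ commutes with $\rho_0^{\otimes M}$. Eqs.~(\ref{eq:AB}) and~(\ref{eq:CS}), together with $E_1\le E$, give
\begin{equation}
|f_1|^2\le\Pfa\,|k_\sigma|^{2M}\Tr\!\left[E\,A^{\otimes M}\,|w_\sigma|^{-2\n}\,\Pi\,(A^\dagger)^{\otimes M}\right].
\end{equation}
Take $\kappa$ from Lemma~\ref{lem:kappa}(ii). Because $\kappa|w_\sigma|^2\le1$,
\begin{equation}
|w_\sigma|^{-2\n}\,\Pi\le(\kappa|w_\sigma|^2)^{-N}\kappa^{\n}.
\end{equation}
The marginal of $A\kappa^{\n}A^\dagger$ is proportional to $\theta_z$. By Eq.~(\ref{eq:AA}), its trace is
\begin{equation}
\Tr[\kappa^{\n}A^\dagger A]=Q_s\,\frac{1-zw_s}{1-z\kappa w_s}=\frac{Q_s}{k_s}\,(\kappa w_s)^{N_S}e^{\Lambda(\ell')},\qquad\ell'=\ln(\kappa w_s).
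\end{equation}
By Lemma~\ref{lem:norm}(i), $\Tr[E(A\kappa^{\n}A^\dagger)^{\otimes M}]$ is the $M$th power of this trace. On inserting Eq.~(\ref{eq:k}), all powers of $\kappa$, $w_s$ and $|w_\sigma|$ cancel, leaving
\begin{equation}\label{eq:left}
|f_1|^2\le\Pfa\,Q_s^M\,e^{M[2\Lambda(\ell)+\Lambda(\ell')]}.
\end{equation}

Finally, Eq.~(\ref{eq:w}) and Lemma~\ref{lem:kappa} give $|\ell|\le5.2\gamma$ and $|\ell'|\le17.6\gamma$. By Eq.~(\ref{eq:Lambda}),
\begin{equation}
2\Lambda(\ell)+\Lambda(\ell')\le0.53\,(2\times5.2^2+17.6^2)\,N_S(N_S+1)\gamma^2\le200\,N_S(N_S+1)^5\epsilon^2=\delta ,
\end{equation}
and likewise $2\Lambda(\ell)\le\delta$ on the right line. Eqs.~(\ref{eq:right}) and~(\ref{eq:left}) thus imply Eq.~(\ref{eq:edges}), and Lemma~\ref{lem:strip} proves Theorem~\ref{thm:Q}. \hfill$\square$

\end{document}
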